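\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\it Proof:}\hspace*{1em}}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}
\title{Straight-Frame Drawings of Toroidal Graphs\\ without Splitting or Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Duncan, Goodrich and
Kobourov: a plane graph bounded by four chord-free paths, such as a toroidal
graph that has been cut open, can be drawn in linear time on an
$O(n)\times O(n^2)$ grid, with straight edges, no crossings, and the four paths
on the sides of a rectangle. The proof consists of one greedy reduction and one
rule for placing a vertex. It computes no partition of the graph beforehand,
maintains no shifting sets, and relies on no earlier drawing theorem. As a
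by-product, a tie-breaking rule in the reduction lowers the grid size to
$O(n)\times O(n)$.
\end{abstract}

\section{Introduction}
A \emph{straight-line grid drawing} of a graph puts the vertices at distinct
integer points and represents the edges by line segments. De Fraysseix, Pach and
Pollack~\cite{fpp} and Schnyder~\cite{schnyder} showed that every $n$-vertex
planar graph has such a drawing, free of crossings, on an $O(n)\times O(n)$ grid.

A graph embedded on a surface of genus $g\ge1$ can also be shown in the plane
without crossings, if we first cut the surface open into a disk. The boundary of
the disk, a \emph{polygonal schema}, consists of paths that are identified in
pairs, and in the canonical case there are $4g$ of them. Duncan, Goodrich and
Kobourov~\cite{dgk} ask three things of such a picture:
\begin{enumerate}
\item \emph{Straight-line edges:} no edge has a bend.
\item \emph{Straight frame:} each path of the schema lies along one segment.
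\item \emph{Polynomial area:} the vertices lie on a grid of polynomial size.
\end{enumerate}
The first two conditions force each path to be \emph{chord-free}, meaning that no
edge outside the path joins two of its vertices. The main theorem of~\cite{dgk}
(Theorem~3.1 of the arXiv version) says that for the torus this suffices, and
that a drawing on an $O(n)\times O(n^2)$ grid can be found in linear time.

The proof in~\cite{dgk} follows an approach of Miura, Nakano and
Nishizeki~\cite{mnn}. Two partition lemmas, based on shortest paths in an
augmented dual graph, split the disk along a strip of triangles. Each half is
given a canonical ordering and drawn by a modification of the shift method
of~\cite{fpp}. The halves are then brought to the same width and joined. Chambers
\textit{et al.}~\cite{cegl} use the same kind of partition to draw graphs in
arbitrary convex frames, and Castelli Aleardi, Fusy and Kostrygin~\cite{cfk} adapt
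the method to align opposite sides of the rectangle; both need larger grids.
Rectangular frames also occur in convex drawings of internally triconnected graphs
whose decomposition tree has four leaves. For these, Miura, Kamada and
Nishizeki~\cite{mkn} obtain a $2n\times n^2$ grid, again by dividing the graph and
shifting, and Zhou and Nishizeki~\cite{zn} obtain an $O(n)\times O(n)$ grid.

\paragraph{Our Contributions.}
We prove the theorem of~\cite{dgk} from first principles, by an algorithm we call
\emph{Shell-and-Weigh}. Two observations shorten the argument. First, the
separating strip does not have to be constructed. If we remove fans of triangles
from the bottom and from the top, in any order, then we get stuck only when a
strip is all that remains. This single fact, Lemma~\ref{lem:ready}, replaces both
partition lemmas and both canonical orderings. Second, one integer per edge
records the horizontal room needed by everything that will be built on that edge.
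With this room reserved, the two halves have the same width from the start, and no
triangle is deformed after it is drawn. Thus we never have to prove that a shift
preserves planarity.

Several ingredients are borrowed. Adding one fan at a time, with lines of slope
$\pm1$ and a parity condition, comes from~\cite{fpp}. Joining two facing halves by
steep edges comes from~\cite{mnn,dgk}, and we treat the vertical sides much as
in~\cite{dgk}. Our weights are in effect the total shifts of~\cite{fpp}, computed
in advance. Castelli Aleardi, Devillers and Fusy~\cite{cdf} express such totals as
sums over a dual forest in their implementation of the shift method. Here the
weights take the place of that method in the correctness proof as well.

\section{Finding Fans}
All our graphs are simple. A \emph{framed graph} is a plane graph whose external
face is bounded by a cycle made of four chord-free paths, each with at least one
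edge. In counterclockwise order, these are the \emph{bottom} $B$, the \emph{right
wall} $R$, the \emph{top} $T$, and the \emph{left wall} $L$. We read $B$ and $T$
from left to right. If every internal face is a triangle, we speak of a
\emph{framed triangulation}.

\subsection{Triangulating without Chords}
\label{sec:tri}
A standard construction turns an $n$-vertex framed graph into a framed
triangulation with $O(n)$ vertices in linear time. First connect the graph by
adding edges between different components. Then, in each internal face with
boundary walk $u_1\dots u_d$, $d>3$, insert a new cycle $z_1\dots z_d$, join each
$z_i$ to $u_i$ and $u_{i+1}$ (indices modulo $d$), and join one more new vertex to
all the $z_i$. No new edge has both ends on the external cycle, so the four paths
stay chord-free.

\subsection{Removing Fans}
\label{sec:fans}
Consider a framed triangulation. A vertex is \emph{free} if it lies on neither $B$
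nor $T$, and a \emph{rung} is an edge from $B$ to $T$. The \emph{apex} of an edge
of $B$ or $T$ is the third vertex of its internal face. Since $B$ is chord-free,
the apex of an edge of $B$ is either free or on $T$.

A free vertex $v$ is \emph{ready at $B$} if
\begin{enumerate}
\item its neighbors on $B$ form a subpath $w_0\dots w_r$ with $r\ge1$, and $v$ is
the apex of every edge of this subpath; and
\item $w_0v$ is an edge of $L$ if $v\in L$, and $vw_r$ is an edge of $R$ if
$v\in R$.
\end{enumerate}
The faces $vw_{i-1}w_i$ form the \emph{fan} of $v$, and $w_0\dots w_r$ is its
\emph{base}. To \emph{remove} the fan, we delete the edges and inner vertices of
the base and reroute $B$ along $w_0vw_r$. If $v\in L$ we also delete $w_0$, and if
$v\in R$ we also delete $w_r$, so that $v$ becomes a corner. The new bottom is
chord-free because $v$ has no other neighbors on $B$, and each wall keeps an edge
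because $v\notin T$. The result is therefore a framed triangulation with one free
vertex fewer. Fans at $T$ are defined symmetrically.

\begin{lemma}
\label{lem:ready}
If a framed triangulation has a free vertex, then some vertex is ready at $B$ or
at $T$.
\end{lemma}

\begin{proof}
We first find a free apex. Cut the disk along all internal rungs, and take a piece
that contains a free vertex. It is bounded by subpaths of $B$ and $T$, on the left
by $L$ or a rung, and on the right by $R$ or a rung. Its left and right boundaries
cannot share both ends, since the graph is simple and the walls are disjoint and
chord-free. So the piece has an edge of $B$ or $T$, say of $B$. The apex of this
edge is free, since otherwise its face would be bounded by the edge and two rungs,
and would be the whole piece.

Now let $v$ be any free apex of an edge of $B$. Take two routes from $v$ to $B$.
The left route follows $L$ if $v\in L$, and otherwise is the edge to the leftmost
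neighbor of $v$ on $B$. The right route is symmetric. Together with the subpath
$B_v$ of $B$ between their ends, the routes bound a closed disk, the \emph{pocket}
of $v$. It contains no vertex of $T$.

If $v$ is the apex of every edge of $B_v$, then $v$ is ready, the second condition
holding because the walls are chord-free. Otherwise some edge of $B_v$ has an apex
$u\ne v$. This vertex is in the pocket, so it is free, and it lies either in the
interior of the pocket or on a wall below $v$. In both cases the routes from $u$
stay in the pocket and avoid $v$. Hence $u$ has a strictly smaller pocket, and by
repeating the argument we reach a ready vertex.
\end{proof}

\section{Drawing in a Straight Frame}
In this section, we describe the Shell-and-Weigh algorithm.
Section~\ref{sec:torus} completes the proof of the theorem of~\cite{dgk}.
Sections~\ref{sec:height} and~\ref{sec:higher} give two further consequences,
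which that proof does not need.

\subsection{Grid Drawings of Toroidal Graphs}
\label{sec:torus}

\begin{theorem}[Duncan, Goodrich and Kobourov]
\label{thm:main}
Let $G^*$ be an embedded planar graph with $n$ vertices whose external face is
bounded by a cycle made of four chord-free paths. In linear time we can compute a
crossing-free straight-line drawing of $G^*$, with the given embedding, on an
$O(n)\times O(n^2)$ grid, in which the four paths form the four sides of a
rectangle.
\end{theorem}

\begin{proof}
By Section~\ref{sec:tri}, we may assume that $G^*$ is a framed triangulation. Let
$W=4n$.

\medskip\noindent{\bf Shell.}
Using Lemma~\ref{lem:ready}, remove fans until no free vertex is left. Every
remaining edge outside $B$ and $T$ is then a rung.

\medskip\noindent{\bf Weigh.}
Give weight $0$ to all wall edges and weight $2$ to the edges of the final $B$ and
$T$. Then go through the fans in reverse order of removal. When we reach the fan of
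$v$, the edges $w_0v$ and $vw_r$ already have weights, say $\alpha$ and $\beta$.
Give each edge of the base weight $2$, then add $\alpha$ to its first edge and
$\beta$ to its last edge (the same edge if $r=1$).

All weights are even. Their sum over the original $B$ and $T$ is twice the number
of edges that ever lie on $B$ or $T$. Each free vertex brings at most two such
edges, so there are fewer than $2n$ in all, and the sum is less than $W$.

\medskip\noindent{\bf Place.}
Call a grid point \emph{even} if its coordinates have an even sum. Define the
\emph{slack} of the segment from $p$ to $q$ as
\[
(x_q-x_p)-|y_q-y_p| .
\]
A segment has positive slack exactly when it runs to the right with slope strictly
between $-1$ and $1$. We draw the fans removed at $B$ in their order of removal,
with the following invariant:
\begin{quote}
The current $B$ runs from the line $x=0$ to the line $x=W$, its vertices are at
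even points, and \emph{the slack of each of its edges is at least the weight of
that edge}. The fans drawn so far tile the region between the $x$-axis and $B$.
\end{quote}
To start, lay the original $B$ along the $x$-axis from the origin, using the
weights as lengths, and extend the last edge to $x=W$.

Consider the next fan, with $v$, $w_0,\dots,w_r$, $\alpha$ and $\beta$ as above.
Define auxiliary points
\[
q_0=w_0+(\alpha,0),\qquad q_r=w_r-(\beta,0),\qquad q_i=w_i\quad(0<i<r).
\]
By the choice of weights, every segment $q_{i-1}q_i$ has slack at least $2$. Let
$\lambda$ be the line of slope $1$ through $q_0$, and $\rho$ the line of slope $-1$
through $q_r$. Then every $q_i$ other than $q_0$ is strictly below $\lambda$, and
every $q_i$ other than $q_r$ is strictly below $\rho$. We place $v$ at
\[
\rho\cap\{x=0\}\ \text{ if } v\in L,\qquad
\lambda\cap\{x=W\}\ \text{ if } v\in R,\qquad
\lambda\cap\rho\ \text{ otherwise};
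\]
see Fig.~\ref{fig:place}. This point is even, because $q_0$ and $q_r$ are. It is on
or above both lines: if $v\in L$, for instance, then $q_0=w_0$ has $x=0$ and is
below $\rho$, so $v$ is directly above $q_0$. Consequently,
\begin{equation}
\label{eq:cone}
y_v-y_{q_i}\ \ge\ |x_v-x_{q_i}|
\quad\text{and}\quad
y_v>y_{q_i}=y_{w_i}
\qquad(0\le i\le r).
\end{equation}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.33,font=\small]
\fill[black!8] (0,0)--(7,1)--(10,0)--(17,1)--(9,5)--cycle;
\draw (0,0)--(7,1)--(10,0)--(17,1);
\draw (7,1)--(9,5)--(10,0);
\draw[very thick] (0,0)--(9,5)--(17,1);
\draw[dashed] (4,0)--(10.5,6.5) node[right]{$\lambda$};
\draw[dashed] (13,1)--(7.5,6.5) node[left]{$\rho$};
\draw[dotted,thick] (0,0)--(4,0);
\draw[dotted,thick] (13,1)--(17,1);
\foreach \x/\y in {0/0,7/1,10/0,17/1,9/5} \fill (\x,\y) circle (0.2);
\foreach \x/\y in {4/0,13/1} \draw[fill=white] (\x,\y) circle (0.2);
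\node[below] at (0,0) {$w_0$};
\node[below] at (4,0) {$q_0$};
\node[above] at (13.4,0.9) {$q_r$};
\node[below] at (17,1) {$w_r$};
\node[above] at (9,5.2) {$v$};
\node at (8.5,-2.5) {(a)};
\begin{scope}[shift={(22,0)}]
\fill[black!8] (0,0)--(3,1)--(10,0)--(0,6)--cycle;
\draw (0,6)--(0,0)--(3,1)--(10,0);
\draw (0,6)--(3,1);
\draw[very thick] (0,6)--(10,0);
\draw[dashed] (6,0)--(-1,7) node[left]{$\rho$};
\draw[dotted,thick] (6,0)--(10,0);
\foreach \x/\y in {0/0,3/1,10/0,0/6} \fill (\x,\y) circle (0.2);
\draw[fill=white] (6,0) circle (0.2);
\node[below] at (0,0) {$w_0=q_0$};
\node[below] at (6,0) {$q_r$};
\node[below] at (10,0) {$w_r$};
\node[above right] at (0,6) {$v$};
\node at (5,-2.5) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{\small\sf Placing a vertex $v$ that lies (a) on neither wall and (b) on
the left wall. The dotted segments have lengths $\alpha$ and $\beta$, which become
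the slacks of the new (thick) edges of $B$.}
\label{fig:place}
\end{figure}

We now check the invariant. If $v\notin L$, then $v=q_0+(t,t)$ for some $t>0$, so
the new edge $w_0v$ has slack exactly $\alpha$. Likewise, if $v\notin R$, then
$vw_r$ has slack exactly $\beta$. Next, $v$ is strictly above the line through each
base edge. If the edge has an end with $w_i=q_i$, this follows
from~(\ref{eq:cone}), since the edge has positive slack. Otherwise $r=1$ and $v$ is
on neither wall, and then $v$ is higher than $w_0$ and $w_1$ and horizontally
between them. So the segments $vw_0,\dots,vw_r$ descend from $v$ in left-to-right
order, and the triangles of the fan tile the region between the old $B$ and the new
one. This restores the invariant.

\medskip\noindent{\bf Join.}
Draw the fans removed at $T$ in the same way, upside down. If the two parts have
heights $h_B$ and $h_T$, put the original $T$ on the line $y=h_B+W+h_T$. Only the
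rungs between the final $B$ and $T$ remain to be drawn. Each rises by at least $W$
over a horizontal distance of at most $W$. It is thus steeper than every edge of
these two paths, and apart from its ends it runs strictly between them. The two
rungs on the walls are vertical and close $B$ and $T$ into a simple polygon. The
other rungs are diagonals of this polygon. Their ends do not interleave, by
planarity, so they do not cross. We have drawn $G^*$ without crossings, with $L$ on
$x=0$, with $R$ on $x=W$, and with the original $B$ and $T$ horizontal.

\medskip\noindent{\bf Grid size and running time.}
Each new vertex is joined to an earlier one by an edge of positive slack, so it
adds less than $W$ to the height of its part. Hence the drawing fits in a
$4n\times4n^2$ grid.

The last three steps spend constant time per edge. For the Shell step, we store for
each free vertex $v$ the number $a(v)$ of edges of $B$ with apex $v$, and the number
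$b(v)$ of its neighbors on $B$. These edges form disjoint paths on these neighbors.
So $v$ is ready at $B$ exactly when $a(v)=b(v)-1\ge1$ and, if $v$ is on a wall, it
is the apex of the edge of $B$ next to that wall. We update the counters and repeat
this test only when a neighbor of $v$, or an edge with apex $v$, enters or leaves
$B$. Every vertex and edge enters and leaves at most once. Doing the same for $T$,
we maintain a doubly linked list of the ready vertices in linear total time.
\end{proof}

\subsection{Reducing the Height}
\label{sec:height}
So far the order of removal was arbitrary. Choosing it with a little care gives
quadratic area, as in the related result of~\cite{zn}. Nested triangles show that
this is optimal up to a constant factor~\cite{fpp}.

\begin{theorem}
\label{thm:linear}
Theorem~\ref{thm:main} holds with an $O(n)\times O(n)$ grid. For a framed
triangulation, a $4n\times28n$ grid suffices.
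\end{theorem}

\begin{proof}
An edge between non-corner vertices of $L$ and $R$ would cross an edge between
non-corner vertices of $B$ and $T$. After a quarter turn, if necessary, we may
therefore assume that there is no edge of the first kind. In the Shell step we
choose a vertex of $R$ only when no vertex outside $R$ is ready. This needs two
lists instead of one.

Call a removal at $B$ \emph{left} or \emph{right} if its vertex is on $L$ or $R$,
respectively. Suppose that a right removal is about to take place, and that a left
one has already occurred. Let $u$ be the apex of the first edge of the current $B$.
This edge starts at a non-corner vertex of the original $L$, so $u$ is not a free
vertex of $R$. Nor is $u$ a free vertex outside $R$. Its pocket would then contain
no free vertex of $R$, and the proof of Lemma~\ref{lem:ready} would find in it a
ready vertex outside $R$. Thus $u\in T$. The face on the first edge of $B$ now has
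no free vertex, so it is never removed, and no further left removal occurs.

It follows that no right removal lies between two left ones. The removals at $B$
therefore split into at most three periods, in each of which one end of $B$ stays
fixed. Since all slacks are positive, every vertex placed in a period is less than
$W$ above that end. Hence $h_B\le3W$, and likewise $h_T\le3W$, so the height is at
most $7W=28n$.
\end{proof}

\subsection{Non-Toroidal Graphs}
\label{sec:higher}
The Peel-and-Bend reduction of~\cite{dgk} carries the smaller grid over to higher
genus.

\begin{theorem}
Let $G^*$ be an embedded planar graph with $n$ vertices whose external face is
bounded by a cycle of length $k$ made of $4g$ chord-free paths. In linear time we
can draw $G^*$ without crossings on an $O(n)\times O(n)$ grid so that each of these
paths is straight, at most $k-3$ edges have one bend, and all other edges are
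straight.
\end{theorem}

\begin{proof}
By planarity, the external cycle has at most $k-3$ chords. Subdivide each of them
once, merge the $4g$ paths into four groups of $g$ consecutive paths, and apply
Theorem~\ref{thm:linear}. The subdivision vertices become the bends.
\end{proof}

\section{Conclusion and Future Work}
We have shown that straight-frame drawings of toroidal graphs follow from greedy
shelling at two opposite sides, together with one inequality between slack and
weight. Since extra slack does no harm, the method also aligns the top with the
bottom when they have equally many edges: start by giving the $i$th edge of each
the sum of the two weights as its length. It does not align the walls. All four
sides can be aligned on an $O(n^4)\times O(n^4)$ grid~\cite{cfk}, and it would be
interesting to know whether reserving room along the walls as well leads to a
shorter proof or a smaller grid for that problem.

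\begin{small}
\begin{thebibliography}{9}

\bibitem{cdf}
L.~Castelli Aleardi, O.~Devillers, and \'E.~Fusy.
Canonical ordering for graphs on the cylinder, with applications to periodic
straight-line drawings on the flat cylinder and torus.
arXiv:1206.1919. Preliminary version in \emph{Graph Drawing 2012}.

\bibitem{cfk}
L.~Castelli Aleardi, \'E.~Fusy, and A.~Kostrygin.
Periodic planar straight-frame drawings with polynomial resolution.
In \emph{LATIN 2014}, LNCS 8392, pages 168--179, 2014.

\bibitem{cegl}
E.~W. Chambers, D.~Eppstein, M.~T. Goodrich, and M.~L\"offler.
Drawing graphs in the plane with a prescribed outer face and polynomial area.
\emph{J. Graph Algorithms Appl.}, 16(2):243--259, 2012.

\bibitem{fpp}
H.~de Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10(1):41--51, 1990.

\bibitem{dgk}
C.~A. Duncan, M.~T. Goodrich, and S.~G. Kobourov.
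Planar drawings of higher-genus graphs.
\emph{J. Graph Algorithms Appl.}, 15(1):7--32, 2011. arXiv:0908.1608.

\bibitem{mkn}
K.~Miura, A.~Kamada, and T.~Nishizeki.
Convex grid drawings of plane graphs with rectangular contours.
\emph{J. Graph Algorithms Appl.}, 12(2):197--224, 2008.

\bibitem{mnn}
K.~Miura, S.~Nakano, and T.~Nishizeki.
Grid drawings of 4-connected plane graphs.
\emph{Discrete Comput. Geom.}, 26(1):73--87, 2001.

\bibitem{schnyder}
W.~Schnyder.
Embedding planar graphs on the grid.
In \emph{Proc. 1st ACM-SIAM Symposium on Discrete Algorithms}, pages 138--148,
1990.

\bibitem{zn}
X.~Zhou and T.~Nishizeki.
Convex drawings of internally triconnected plane graphs on $O(n^2)$ grids.
\emph{Discrete Math. Algorithms Appl.}, 2(3):347--362, 2010.

\end{thebibliography}
\end{small}

\end{document}
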